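\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\proofcase}[2]{\par\medskip\noindent\textbf{Case #1: #2.}\par\smallskip}

\title{The maximum \(p\)-intersection number of large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \(p\)-intersection number of a graph is the least size of a ground set whose subsets can be assigned to the vertices so that two vertices are adjacent exactly when their sets share at least \(p\) elements. For \(p=1\), a 1966 theorem of Erd\H{o}s, Goodman and P\'osa gives the maximum over \(n\)-vertex graphs as \(\lfloor n^2/4\rfloor\). Chung and West conjectured that the balanced complete bipartite graph remains extremal for \(p\ge2\). Eaton disproved this in 1997, leaving the maximum undetermined. We show that it is \((1+o(1))n^2/(4p-1)\) for every fixed \(p\ge2\), and that all nearly extremal graphs are close to the complete bipartite graph with parts in the ratio \((2p-1):2p\). Linear programming duality reduces the problem to a weighted form of Mantel's theorem with weights of both signs, which we prove by sampling from a maximum-weight fractional matching.
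\end{abstract}

\section{Introduction}

A \emph{\(p\)-intersection representation} of a graph \(G\) assigns a set to each vertex so that two distinct vertices are adjacent if and only if their sets have at least \(p\) common elements. The \emph{\(p\)-intersection number} \(\theta_p(G)\) is the least possible size of the union of these sets. A \emph{\(p\)-cover} of \(G\) is a family of vertex sets, with repetitions allowed, in which every edge lies in at least \(p\) members and every nonedge lies in at most \(p-1\). Exchanging the roles of elements and vertices shows that \(\theta_p(G)\) is the minimum size of a \(p\)-cover.

How large can \(\theta_p(G)\) be when \(G\) has \(n\) vertices? A \(1\)-cover is a cover of the edges by cliques, so for \(p=1\) the answer is classical.

\begin{theorem}[Erd\H{o}s, Goodman and P\'osa~\cite{EGP}]\label{thm:EGP}
Every \(n\)-vertex graph \(G\) has \(\theta_1(G)\le\lfloor n^2/4\rfloor\), and \(K_{\lfloor n/2\rfloor,\lceil n/2\rceil}\) attains this bound.
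\end{theorem}

Adding \(p-1\) copies of \(V(G)\) to a \(1\)-cover gives \(\theta_p(G)\le n^2/4+p-1\). The extremal graph of Theorem~\ref{thm:EGP} needs far fewer sets than this. In the next theorem, the lower bound is due to Chung and West~\cite{CW}.

\begin{theorem}[Eaton, Gould and R\"odl~\cite{EGR}, F\"uredi~\cite{Furedi}]
For fixed \(p\), we have \(\theta_p(K_{\lfloor n/2\rfloor,\lceil n/2\rceil})=(1+o(1))n^2/(4p)\).
\end{theorem}

Chung and West proposed that this graph is extremal for every \(p\). The asymptotic form of their conjecture reads as follows (see~\cite{EGR}).

\begin{conjecture}[Chung and West~\cite{CW}]\label{conj:CW}
For fixed \(p\), every \(n\)-vertex graph \(G\) has \(\theta_p(G)\le(1+o(1))n^2/(4p)\).
\end{conjecture}

Eaton~\cite{Eaton} disproved Conjecture~\ref{conj:CW} with unbalanced complete bipartite graphs. For example, parts of sizes \(5n/12\) and \(7n/12\) force \(\theta_2\ge(41/288-o(1))n^2\). To our knowledge, the asymptotic value of the maximum has remained open for every \(p\ge2\), and we know of no general upper bound with a leading constant below \(1/4\). We determine the constant for all \(p\ge2\), together with the structure of the nearly extremal graphs. Let \(B_{n,p}\) be the \(n\)-vertex complete bipartite graph in which the size of one part is the integer nearest to \(2pn/(4p-1)\).

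\begin{theorem}\label{thm:main}
Fix \(p\ge2\). Then
\[
 \max_{|V(G)|=n}\theta_p(G)=\left(\frac1{4p-1}+o(1)\right)n^2,
\]
and \(\theta_p(B_{n,p})\ge n^2/(4p-1)\) for \(n\ge2\). Moreover, for every \(\eps>0\) there is \(\delta>0\) such that, for large \(n\), every \(n\)-vertex graph \(G\) with \(\theta_p(G)\ge\bigl(\frac1{4p-1}-\delta\bigr)n^2\) can be turned into a copy of \(B_{n,p}\) by adding and deleting at most \(\eps n^2\) edges.
\end{theorem}

The new assertions are the upper bound and the stability statement. The lower bound uses Eaton's graphs with optimized part sizes. We do not determine the lower-order terms.

We now outline the proof. Its plan comes from the recent solution by Zhang~\cite{Zhang}, for large graphs, of a conjecture of Erd\H{o}s on clique decompositions. There an optimal dual solution is treated as a weighted graph, and the fractional problem is solved by a weighted Mantel theorem and its stability version.

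Throughout, \(p\ge2\) is fixed and
\[
 q:=p-1,\qquad \tau:=4p-1=4q+3.
\]
The regularity lemma replaces \(G\) by a symmetric matrix \(D=(d_{ij})\in[0,1]^{k\times k}\) of densities with zero diagonal. A vertex set is then described by a \emph{word} \(\sigma=\sigma_1\cdots\sigma_{|\sigma|}\) over \([k]\), in which letters may repeat. Let \(N_{ij}(\sigma)\) count the ordered pairs \((\alpha,\beta)\) of distinct positions with \(\sigma_\alpha=i\) and \(\sigma_\beta=j\). For a symmetric real matrix \(\mathbf y\) and words \(\sigma,\sigma'\), write
\[
 y(\sigma):=\sum_{\alpha<\beta}y_{\sigma_\alpha\sigma_\beta},\qquad
 y(\sigma,\sigma'):=\sum_{\alpha,\beta}y_{\sigma_\alpha\sigma'_\beta}.
\]
We call \(y(\sigma)\) the \emph{weight} of \(\sigma\). Put \(y^\pm_{ij}:=\max\{\pm y_{ij},0\}\), and define \(y^+(\sigma,\sigma')\) by summing the entries \(y^+_{ij}\) in the same way.

Fix a large integer \(\ell\), and let \(\sigma\) range over words of length at most \(4\ell\). The fractional \(p\)-cover problem is
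\begin{equation}\label{eq:primal}
\begin{aligned}
 \theta^*_{p,\ell}(D):=\min\quad&\sum_\sigma x_\sigma,\\
 \text{subject to}\quad&k^2\sum_\sigma N_{ij}(\sigma)x_\sigma\ge p\,d_{ij}&&\text{if }d_{ij}>0,\\
 &k^2\sum_\sigma N_{ij}(\sigma)x_\sigma\le q&&\text{if }d_{ij}=0,\\
 &x_\sigma\ge0&&\text{for every }\sigma.
\end{aligned}
\end{equation}
Words of length two give a feasible solution of value at most \(p/2\). By duality,
\begin{equation}\label{eq:dual}
\begin{aligned}
 \theta^*_{p,\ell}(D)=\max\quad&\frac1{2k^2}\sum_{i,j}\bigl(p\,d_{ij}y^+_{ij}-q\,y^-_{ij}\bigr),\\
 \text{subject to}\quad&y(\sigma)\le1\quad\text{for every }\sigma,\\
 &y_{ij}\ge0\ \text{ if }d_{ij}>0,\qquad y_{ij}\le0\ \text{ if }d_{ij}=0,
\end{aligned}
\end{equation}
where \(\mathbf y\) is symmetric.

The weighted Mantel theorem of~\cite{Zhang} concerns only the positive part of the dual solution, and is proved by symmetrization and the forest polytope. In \eqref{eq:dual} the negative part cannot be discarded. Symmetrization is also unavailable, because two copies of a letter interact through the diagonal. We work with the fractional matching polytope instead. (He and Cheng~\cite{HeCheng} have used an extremal matching to normalize a dual weighting for triangle decompositions.) A maximum-weight fractional matching divides the letters into matched pairs and spare letters. Two matched pairs can be split into two words that capture all the positive weight between the pairs, and a similar splitting exists for one pair and two spare letters. Concatenating independent random pieces of these kinds gives linear inequalities in a few averages of \(\mathbf y\), and a suitable mixture of the inequalities yields the constant \(1/\tau\).

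Section~\ref{sec:upper} proves the weighted Mantel theorem, and Section~\ref{sec:stability} proves its stability version. Section~\ref{sec:rounding} converts a solution of \eqref{eq:primal} into a \(p\)-cover. Section~\ref{sec:proof} gives the lower bound and deduces Theorem~\ref{thm:main}.

\section{Upper bound for fractional \texorpdfstring{\(p\)}{p}-covers}\label{sec:upper}

Call a symmetric real \(k\times k\) matrix \(\mathbf y\) \emph{\(\ell\)-admissible} if its diagonal is nonpositive and \(y(\sigma)\le1\) for every word of length at most \(4\ell\). Put
\[
 \Phi(\mathbf y):=\frac1{k^2}\sum_{i,j}\bigl(p\,y^+_{ij}-q\,y^-_{ij}\bigr)
 =\frac1{k^2}\sum_{i,j}\bigl(y^+_{ij}+q\,y_{ij}\bigr).
\]
A feasible solution of \eqref{eq:dual} is \(\ell\)-admissible and has value at most \(\Phi(\mathbf y)/2\). This section proves the following bound.

\begin{theorem}\label{thm:mantel}
If \(\ell\ge4p\) and \(\mathbf y\) is \(\ell\)-admissible, then \(\Phi(\mathbf y)\le2/\tau+1/\ell\).
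\end{theorem}

Fix such a matrix. Choose numbers \(z_{ij}\ge0\) on the unordered pairs of distinct letters to maximize \(\sum_{i<j}z_{ij}y_{ij}\), subject to \(\sum_jz_{ij}\le1/k\) for every \(i\). Duality and complementary slackness give potentials \(\pi_i\ge0\) such that
\begin{equation}\label{eq:potential}
 y_{ij}\le\pi_i+\pi_j\quad\text{for all }i,j,
\end{equation}
with equality if \(z_{ij}>0\), and such that \(\pi_i=0\) whenever \(\sum_jz_{ij}<1/k\). Set
\[
 a:=\sum_{i<j}z_{ij},\qquad s:=1-2a,\qquad b:=a+s=1-a.
\]
If \(a=0\), then \(\mathbf y\le0\) and \(\Phi(\mathbf y)\le0\). So assume \(a>0\).

Let \(e=uv\) be a random \emph{matched pair}, chosen with probabilities \(z_{ij}/a\) and labeled so that \(\pi_u\ge\pi_v\). If \(s>0\), let \(t\) be an independent random \emph{spare letter}, equal to \(i\) with probability \((1/k-\sum_jz_{ij})/s\). Primes denote independent copies. Since \(\pi_t=0\) and \(y(e)=\pi_u+\pi_v\), we always have
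\begin{equation}\label{eq:spare}
 y_{tt'}\le0,\qquad 0\le y^+(t,e)\le y(e).
\end{equation}
Define
\[
\begin{aligned}
 w&:=\E\,y(e),&\qquad W&:=\tfrac12\E\,y^+(e,e'),&\qquad P&:=\E\,y^+(t,e),\\
 I&:=\E\,y(e,e'),& J&:=\E\,y(t,e),& L&:=\E\,y_{tt'},
\end{aligned}
\]
and \(U:=\max\{w,W\}\). If \(s=0\), put \(P=J=L=0\). By \eqref{eq:spare},
\begin{equation}\label{eq:signs}
 0\le P\le w\le U,\qquad L\le0.
\end{equation}
Taking \(u,v,t\) with respective probabilities \(a,a,s\) produces a uniform letter. Hence
\begin{equation}\label{eq:Phi}
 \Phi(\mathbf y)=2a^2W+2asP+q\bigl(a^2I+2asJ+s^2L\bigr).
\end{equation}

The terms \(W\) and \(P\) involve positive parts, whereas admissibility concerns weights of words. The next lemma converts the former into the latter. A \emph{splitting} of a list of letters distributes its entries between two possibly empty words. Its \emph{value} is the sum of the two weights.

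\begin{lemma}\label{lem:split}
For all outcomes of \(e,e',t,t'\), the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The list \(u,v,u',v'\) has a splitting of value at least \(y^+(e,e')\).
\item The list \(u,v,t,t'\) has a splitting of value at least \(y^+(t,e)+y^+(t',e)+y_{tt'}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The labeling of the ends of a matched pair plays no role in this proof.

For (i), consider which of the four pairs between \(e\) and \(e'\) have positive weight. If these pairs are disjoint, or there is at most one, use \(e\) and \(e'\) themselves and apply \eqref{eq:potential}. If they are exactly \(uu'\) and \(uv'\), use \(uu'v'\) and \(v\). If all four are positive, put all entries in one word. Up to symmetry, the remaining possibility is that only \(vv'\) is nonpositive. The splittings \((uu'v',v)\) and \((uvu',v')\) then have average value
\[
 \tfrac12\bigl(y(e)+y(e')\bigr)+y_{uu'}+\tfrac12\bigl(y_{uv'}+y_{vu'}\bigr).
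\]
This is at least \(y^+(e,e')\), because \(y_{uv'}+y_{vu'}\le y(e)+y(e')\) by \eqref{eq:potential}.

For (ii), we use \eqref{eq:spare}. If one spare letter, say \(t\), has positive weight to both \(u\) and \(v\), take \((uvt,t')\). Its value is \(y^+(t,e)+y(e)\ge y^+(t,e)+y^+(t',e)\). If one spare letter has positive weight to neither, take \((uv,tt')\), of value \(y(e)+y_{tt'}\). Otherwise each of \(t,t'\) has positive weight to exactly one end of \(e\). If these ends differ, pair each spare letter with its end. If both are \(u\), take \((utt',v)\), and symmetrically if both are \(v\).
\end{proof}

Fix the splittings given by this proof. We define three kinds of random words, called \emph{pieces}, each of length at most four.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(w\ge W\), a piece of the first kind is \(e\). Otherwise it is one of the two words of splitting (i), chosen by a fair coin. Its expected weight is at least \(U\).
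\item A piece \(H\) of the second kind is one of the two words of splitting (ii), chosen by a fair coin. Its expected weight is at least \(P+L/2\).
\item A piece of the third kind is the single letter \(t\), of weight zero.
\end{enumerate}

For integers \(g\ge0\) and \(0\le h\le m\), write \(r:=g+h/2\) and
\[
 V(g,h,m):=gU+hP+\frac12\Bigl(r^2-r+\frac h4\Bigr)I+\Bigl(rm-\frac h2\Bigr)J+\frac12\bigl(m^2-m+h\bigr)L.
\]
When \(s=0\), we consider only \(m=0\).

\begin{lemma}\label{lem:sample}
Concatenate independent pieces, taking \(g\) of the first kind, \(h\) of the second and \(m-h\) of the third. The resulting word has expected weight at least \(V(g,h,m)\). In particular, \(V(g,h,m)\le1\) whenever \(g+m\le\ell\).
\end{lemma}

\begin{proof}
Let \(\bar e,\bar t\in\mathbb R^k\) record the expected multiplicities of the letters in \(e\) and \(t\). Then \(I=\bar e^{\mathsf T}\mathbf y\bar e\), \(J=\bar e^{\mathsf T}\mathbf y\bar t\) and \(L=\bar t^{\mathsf T}\mathbf y\bar t\). The coin keeps every entry of a splitting with probability \(1/2\). So the three kinds of pieces have expected multiplicity vectors \(\bar e\), \(\bar e/2+\bar t\) and \(\bar t\). By independence, the expected total weight between different pieces is
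\[
 \left[\binom g2+\frac{gh}2+\frac14\binom h2\right]I
 +\left[gm+\frac{h(m-1)}2\right]J+\binom m2L.
\]
The two brackets equal \(\frac12(r^2-r+h/4)\) and \(rm-h/2\). The weights of the pieces themselves add at least \(gU+h(P+L/2)\).
\end{proof}

It remains to mix these inequalities so that their coefficients match \eqref{eq:Phi}. The next lemma is purely numerical. Its last assertion also locates the case of equality, which we need in Section~\ref{sec:stability}.

\begin{lemma}\label{lem:mixture}
Let \(0<a\le1/2\), \(s=1-2a\) and \(b=1-a\). There is a random triple of integers \((g,h,m)\) with \(g\ge0\), \(0\le h\le m\) and \(g+m\le4p\), and with \(m=0\) if \(s=0\), such that
\begin{gather}
 \E(g+h)=\tau ab,\qquad \E h\le\tau as,\label{eq:m1}\\
 \E(rm-h/2)=q\tau as,\label{eq:m2}\\
 \Delta':=q\tau s^2-\E(m^2-m+h)\ge0,\label{eq:m3}\\
 \Delta:=q\tau a^2-\E(r^2-r+h/4)\ge\frac1{48p}\min\bigl\{a^2,(\tau s-1)^2\bigr\}.\label{eq:m4}
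\end{gather}
\end{lemma}

\begin{proof}
Let \(\xi,\xi'\) be independent and uniform on \([0,1)\). For \(x\ge0\), the integer \(\lfloor x+\xi\rfloor\) has mean \(x\) and variance at most \(\min\{x,1/4\}\). We have \(q\tau=(2p-1)^2-p\). The function \(\tau as=\tau s(1-s)/2\) increases for \(s\le1/2\), and
\begin{equation}\label{eq:boundary}
 \tau as=1-\frac p{(2p-1)^2}\ge\frac79\qquad\text{when }s=\frac1{2p-1}.
\end{equation}

\proofcase{1}{\(s<1/(2p-1)\)}
Here \(qs\le a\), and \eqref{eq:boundary} gives \(\tau as\le1-1/(4p)\). Put
\[
 \gamma:=\tau ab-q=\frac{3-\tau s^2}4\in(0,1),\qquad
 \bar h:=\min\{q\tau s^2,\gamma\}\le\tau as.
\]
Let \((g,h)\) equal \((q,1)\), \((p,0)\) or \((q,0)\) with respective probabilities \(\bar h\), \(\gamma-\bar h\) and \(1-\gamma\). This gives \eqref{eq:m1}.

If \(h=1\), set \(m=1\). If \(h=0\), independently set \(m=1\) with probability \(\rho\), and \(m=0\) otherwise. Then \(rm-h/2=gm\). Its expectation is \(q\bar h\le q\tau as\) at \(\rho=0\), and is at least \(q>q\tau as\) at \(\rho=1\). Choose \(\rho\) to satisfy \eqref{eq:m2}. If \(s=0\), then \(\bar h=\rho=0\), so \(m=0\). Also \(\E(m^2-m+h)=\bar h\), which proves \eqref{eq:m3}.

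On the three outcomes, \(r^2-r+h/4\) equals \(q^2\), \(q(q+1)\) and \(q(q-1)\). Its expectation is therefore \(q(2\tau ab-p-\bar h)\), and
\[
 \Delta=q\bigl(\bar h+p-\tau(a^2+2as)\bigr)
 =q\min\left\{\frac{(\tau s-1)^2}4,\ 1-\tau as\right\}.
\]
For the last equality, use \(a^2+2as-qs^2=(1+2s-\tau s^2)/4\) and \(ab=a^2+as\). This proves \eqref{eq:m4}.

\proofcase{2}{\(s\ge1/(2p-1)\) and \(\tau ab\le1\)}
Take \(h=0\), \(g=\lfloor\tau ab+\xi\rfloor\in\{0,1\}\) and \(m=\lfloor qs/b+\xi'\rfloor\le q\). Then \eqref{eq:m1} and \eqref{eq:m2} hold, and \(\Delta=q\tau a^2\). Since \(b\ge1/2\),
\[
 \E(m^2-m)\le(qs/b)^2\le4q^2s^2\le q\tau s^2.
\]

\proofcase{3}{\(s\ge1/(2p-1)\) and \(\tau ab>1\)}
In this case \(\tau as\ge2/3\). This follows from \eqref{eq:boundary} if \(s\le1/2\), and from \(s/b\ge2/3\) otherwise. Set \(\eta=1/4\) if \(a\ge1/5\), and \(\eta=b/2\) if \(a<1/5\). Thus \(1/4\le\eta\le1/2\). Define
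\[
 \bar h:=\tau as-\eta>0,\qquad
 \bar r:=\frac{\tau a+\eta}2,\qquad
 \bar m:=\frac{q\tau as+\bar h/2}{\bar r}
 =\frac{(2p-1)\tau as-\eta}{\tau a+\eta}.
\]
Since \(a\le q/(2p-1)\), we have \(\tau a\le2p-3/2\), so \(\bar r\le q+1/2\). Consequently \(\bar h\bar r\le q\tau as+\bar h/2\), and
\begin{equation}\label{eq:order}
 0<\bar h\le\bar m\le\nu,\qquad\text{where }\nu:=(2p-1)s\ge1.
\end{equation}
Moreover,
\begin{equation}\label{eq:means}
 \bar r+\bar h/2=\tau ab,\qquad \bar r-\bar h/2=\tau a^2+\eta\ge1/2.
\end{equation}
For the last inequality, use \(\tau a^2\ge7/25\) if \(a\ge1/5\), and \(\tau a^2\ge a\) otherwise. Now put
\[
 h:=\lfloor\bar h+\xi\rfloor,\qquad
 m:=\lfloor\bar m+\xi\rfloor,\qquad
 g:=\lfloor\bar r-h/2+\xi'\rfloor.
\]
By \eqref{eq:order} and \eqref{eq:means}, we have \(0\le h\le m\le2p\) and \(0\le g\le p\). Conditional on \(\xi\), the variable \(r\) has mean \(\bar r\) and variance at most \(1/4\). This gives \eqref{eq:m1} and \eqref{eq:m2}.

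By \eqref{eq:order}, \(\E(m^2-m)\le(\bar m-1/2)^2\le(\nu-1/2)^2\). As \(\bar h\le\tau as-1/4\), we obtain
\[
 \Delta'\ge q\tau s^2-\nu^2+\nu-\tau as=\frac{s(\nu-1)}2\ge0.
\]
Finally, \(\E(r^2-r)\le(\bar r-1/2)^2\), so
\[
 4\Delta\ge(\tau-3)\tau a^2-(\tau a+\eta-1)^2-\bar h
 =\tau a(b-2\eta)+\eta-(1-\eta)^2.
\]
If \(\eta=1/4\), the right side is \(\tau as/2-5/16\ge1/48\). If \(\eta=b/2>2/5\), it is at least \(1/25\). Hence \(\Delta\ge1/192\ge a^2/48\), which proves \eqref{eq:m4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mantel}]
Take the random triple of Lemma~\ref{lem:mixture}. By \eqref{eq:m1}, \(\E g-\tau a^2=\tau as-\E h\). Comparing \(\E V(g,h,m)\) with \eqref{eq:Phi} gives the identity
\begin{equation}\label{eq:slack}
\begin{aligned}
 1-\frac\tau2\Phi(\mathbf y)
 ={}&\E\bigl[1-V(g,h,m)\bigr]+\tau a^2(U-W)\\
 &+(\tau as-\E h)(U-P)+\frac{\Delta'}2(-L)+\frac\Delta2(-I).
\end{aligned}
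\end{equation}
The first four terms on the right are nonnegative, by Lemmas~\ref{lem:sample} and~\ref{lem:mixture} and \eqref{eq:signs}. The inequality \(V(\ell,0,0)\le1\) gives \(I\le\binom\ell2^{-1}\). The proof of Lemma~\ref{lem:sample} shows that \(r^2-r+h/4\ge0\), so \(0\le\Delta\le q\tau/4\). Therefore
\[
 \Phi(\mathbf y)\le\frac2\tau+\frac q{2\ell(\ell-1)}\le\frac2\tau+\frac1\ell.\qedhere
\]
\end{proof}

\section{Stability for fractional \texorpdfstring{\(p\)}{p}-covers}\label{sec:stability}

When Theorem~\ref{thm:mantel} is nearly tight, almost every sampled word has weight close to one. We show that this determines almost all entries of \(\mathbf y\). Given a bipartition, call a pair \emph{crossing} if its members lie on different sides.

\begin{theorem}\label{thm:stability}
For every \(\eps>0\) there are \(\delta>0\) and \(\ell_0\) with the following property. Suppose that \(\ell\ge\ell_0\), that \(\mathbf y\) is \(\ell\)-admissible, and that \(\Phi(\mathbf y)\ge2/\tau-\delta\). Then there is a bipartition \([k]=A\dcup B\) with
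\[
 \left|\frac{|A|}k-\frac{2p-1}\tau\right|\le\eps
\]
such that, apart from at most \(\eps k^2\) ordered pairs, \(y_{ij}\ge1/p\) on crossing pairs and \(y_{ij}<0\) on all other pairs.
\end{theorem}

\begin{proof}
Consider any sequence of admissible matrices with \(\ell\to\infty\) and \(\Phi(\mathbf y)\to2/\tau\). It suffices to prove the conclusion for all sufficiently late members. We keep the notation of Section~\ref{sec:upper} and take limits along this sequence. Each of the five terms on the right of \eqref{eq:slack} is at least \(-o(1)\), so each tends to zero.

We first find \(s\). We have \(\Phi(\mathbf y)\le2pa(aW+sP)\le2paU\) and \(U=V(1,0,0)\le1\). Thus \(a\) and \(U\) are bounded away from zero. Fix an integer \(g_0\) with \(g_0U\ge2\) along the sequence. Then \(V(g_0,0,0)\le1\) gives \(I\le-\binom{g_0}2^{-1}\). Hence \(\Delta\to0\), and \eqref{eq:m4} yields
\[
 s\to\frac1\tau,\qquad a\to\frac{2p-1}\tau.
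\]
So Case~1 of Lemma~\ref{lem:mixture} applies. Its three probabilities tend to \(q/\tau\), \(2p/\tau\) and \(p/\tau\), while \(\rho\to q/(3p-1)\) and \(\tau as-\E h\to p/\tau\). It follows from \eqref{eq:slack} and \eqref{eq:signs} that \(P,w,W\) all equal \(U-o(1)\), and that
\begin{equation}\label{eq:tight}
 V(q,0,0),\quad V(p,0,0),\quad V(q,0,1),\quad V(q,1,1)\quad\text{all tend to }1.
\end{equation}

Let \(S\) be the concatenation of independent matched pairs \(e_1,\dots,e_q\). Let \(Z\) be an independent copy of \(e\), of \(t\) or of \(H\). Using matched pairs as the pieces of the first kind replaces \(U\) by \(w\) in Lemma~\ref{lem:sample}. So by \eqref{eq:tight}, both \(S\) and the concatenation \(SZ\) have expected weight \(1-o(1)\). Their weights never exceed one, and therefore
\[
 \E\Bigl|y(Z)+\sum_{i=1}^qy(Z,e_i)\Bigr|=\E|y(SZ)-y(S)|\to0.
\]
Put \(f(Z):=\E[y(Z,e_1)\mid Z]\). Taking conditional expectations given \(Z\), and given \((Z,e_1)\), shows that \(y(Z)+qf(Z)\) and \(y(Z)+y(Z,e_1)+(q-1)f(Z)\) tend to zero in mean absolute value. Eliminating \(f(Z)\), we get
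\begin{equation}\label{eq:rigid}
 \E\bigl|y(Z,e')+y(Z)/q\bigr|\to0\qquad\text{for }Z\in\{e,t,H\}.
\end{equation}

Write \(X\approx X'\) if \(X-X'\to0\) in probability. Apply \eqref{eq:rigid} with \(Z=e\). By symmetry, \(\E|y(e)-y(e')|\to0\), so
\[
 y(e)\approx w,\qquad y(e,e')\approx-w/q,\qquad I=-w/q+o(1).
\]
Thus \(V(p,0,0)=pw/2+o(1)\), and \(w\to2/p\).

Taking \(Z=t\) gives \(y_{tu}+y_{tv}\approx0\). Since \(w-P\to0\), \eqref{eq:spare} gives \(y^+(t,e)\approx w\). Hence \(\max\{y_{tu},y_{tv}\}\approx w\). This maximum is at most \(\pi_u\), while \(\pi_u+\pi_v\approx w\) and \(y_{tv}\le\pi_v\). We conclude that
\begin{equation}\label{eq:tuv}
 \pi_u\approx w,\qquad\pi_v\approx0,\qquad y_{tu}\approx w,\qquad y_{tv}\approx-w.
\end{equation}

With probability \(1-o(1)\), the splitting defining \(H\) is therefore \((utt',v)\). Each word is selected with probability \(1/2\), so \eqref{eq:rigid} gives
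\[
 y(v,e')\approx0,\qquad y(utt',e')\approx-(2w+y_{tt'})/q.
\]
On the other hand,
\[
 y(utt',e')=y(e,e')-y(v,e')+y(t,e')+y(t',e')\approx-w/q.
\]
Hence \(y_{tt'}\approx-w\).

Finally, put \(\zeta:=y_{uv'}\). From \(y(v,e')\approx0\), \(y(v',e)\approx0\) and \(y(e,e')\approx-w/q\), we obtain
\[
 y_{vv'}\approx-\zeta,\qquad y_{vu'}\approx\zeta,\qquad y_{uu'}\approx-\zeta-w/q.
\]
By \eqref{eq:potential} and \eqref{eq:tuv}, \(-o(1)\le\zeta\le w+o(1)\) with probability \(1-o(1)\). Thus \(y^+(e,e')\approx2\zeta\). The variable \(y^+(e,e')\) lies in \([0,4]\) and has mean \(2W=2w+o(1)\), which forces \(\zeta\approx w\).

Let \(A:=\{i:\pi_i>w/2\}\) and \(B:=[k]\setminus A\). With probability \(1-o(1)\), we have \(u\in A\) and \(v,t\in B\). A uniform letter is a mixture of \(u,v,t\) with probabilities \(a,a,s\), so \(|A|/k\to(2p-1)/\tau\). The estimates above show that, apart from \(o(k^2)\) pairs, \(y_{ij}=2/p+o(1)\) on crossing pairs and \(y_{ij}\le-2/p+o(1)\) on the others.
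\end{proof}

\section{Integer \texorpdfstring{\(p\)}{p}-covers from fractional ones}\label{sec:rounding}

This section transfers the fractional bound to graphs. We use the regularity and nibble method of Haxell and R\"odl~\cite{HR}, which Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW} adapted to clique covers. The extra requirement here is to respect the capacity of every nonedge.

We start with the external results. A pair of disjoint vertex sets \((X,Y)\) is \emph{\(\eps\)-regular} if its edge density differs by at most \(\eps\) from that of every pair \((X',Y')\) with \(X'\subseteq X\), \(Y'\subseteq Y\), \(|X'|\ge\eps|X|\) and \(|Y'|\ge\eps|Y|\). The next two lemmas are standard forms of Szemer\'edi's regularity lemma and of the counting lemma; see~\cite[Chapter~2]{Zhao}.

\begin{lemma}\label{lem:regularity}
For all \(\eps,d>0\) there is \(M\) such that every graph \(G\) of sufficiently large order \(n\) has a subgraph \(G_0\) with at least \((1-\eps)n\) vertices and at least \(e(G)-(3\eps+d)n^2\) edges of the following form. Its vertex set is partitioned into \(k\le M\) independent sets of equal size, and any two of these either span no edge or form an \(\eps\)-regular pair of density at least \(d\).
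\end{lemma}

Denote the parts by \(V_1,\dots,V_k\), and their density matrix in \(G_0\) by \(D=(d_{ij})\).

\begin{lemma}\label{lem:counting}
Let \(F\) be a graph and let \(\phi:V(F)\to[k]\) satisfy \(d_{\phi(\alpha)\phi(\beta)}>0\) for all \(\alpha\beta\in E(F)\). Choose \(v_\alpha\in V_{\phi(\alpha)}\) independently and uniformly. The probability that \(v_\alpha v_\beta\in E(G_0)\) for all \(\alpha\beta\in E(F)\) differs from \(\prod_{\alpha\beta\in E(F)}d_{\phi(\alpha)\phi(\beta)}\) by at most \(e(F)\eps\).
\end{lemma}

We also need a special case of the main theorem of~\cite{EGJ}.

\begin{theorem}[Ehard, Glock and Joos~\cite{EGJ}]\label{thm:EGJ}
Fix \(R\ge2\) and let \(\Lambda\to\infty\). Let \(\mathcal H\) be an \(R\)-uniform hypergraph with at most \(\Lambda^6\) edges, maximum degree at most \(\Lambda\), and at most \(\Lambda^{1/2}\) edges through any two vertices. Let \(\omega_1,\omega_2\) be nonnegative edge weightings with \(\omega_i(\mathcal H)\ge\Lambda^{3/2}\max\omega_i\). Then \(\mathcal H\) has a matching \(\mathcal M\) with \(\omega_i(\mathcal M)=(1+o(1))\omega_i(\mathcal H)/\Lambda\) for \(i=1,2\).
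\end{theorem}

Random sampling gives the fractional form that we apply.

\begin{lemma}\label{lem:nibble}
Fix \(R\) and \(C\). Let \(\mathcal H\) be a finite family of nonempty sets of size at most \(R\), with repetitions allowed, on at most \(Cn^2\) points. Let \(z:\mathcal H\to[0,\infty)\) give total weight at most \(1\) to the members through any point, and at most \(C/n\) to those through any two points. For every \(\omega:\mathcal H\to[0,R]\), there is a matching \(\mathcal M\) with
\[
 |\mathcal M|\le\sum_Xz(X)+o(n^2),\qquad
 \omega(\mathcal M)\ge\sum_Xz(X)\omega(X)-o(n^2).
\]
\end{lemma}

\begin{proof}
If \(\sum_Xz(X)\omega(X)\le n^{3/2}\), take the empty matching. Otherwise, independently for each \(X\), take a Poisson number of copies of \(X\) with mean \(z(X)\sqrt n\). Pad each copy to size \(R+1\) with new points of its own. By Chernoff bounds, with high probability the resulting hypergraph has maximum degree at most \(\Lambda:=\sqrt n+n^{1/3}\) and codegrees at most \(\Lambda^{1/2}\). Its number of edges is \((1+o(1))\sqrt n\sum_Xz(X)=O(n^{5/2})\), and its total \(\omega\)-weight is \((1+o(1))\sqrt n\sum_Xz(X)\omega(X)\). Both totals are \(\Omega(n^2)\). Apply Theorem~\ref{thm:EGJ} to the weightings \(1\) and \(\omega\).
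\end{proof}

We can now compare \(\theta_p(G)\) with the linear program \eqref{eq:primal}.

\begin{theorem}\label{thm:rounding}
Fix \(\ell\ge1\) and \(\eta>0\). Every graph \(G\) of sufficiently large order \(n\) has a subgraph \(G_0\) with at least \((1-\eta)n\) vertices and at least \(e(G)-\eta n^2\) edges, partitioned into independent sets of equal size, whose density matrix \(D\) satisfies
\[
 \theta_p(G)\le\bigl(\theta^*_{p,\ell}(D)+\eta\bigr)n^2.
\]
\end{theorem}

\begin{proof}
Put \(d=\eta/(4p)\), take \(\eps\) sufficiently small in terms of \(p,\ell,d\), and apply Lemma~\ref{lem:regularity}. Let \(c\) be the common size of the parts. Implicit constants in \(O(\cdot)\) depend only on \(p,\ell,d\).

Let \((x_\sigma)\) be an optimal solution of \eqref{eq:primal}, so \(\sum_\sigma x_\sigma\le p/2\). For a word \(\sigma\), let \(F_\sigma\) be the graph on its positions in which \(\alpha\beta\) is an edge when \(d_{\sigma_\alpha\sigma_\beta}>0\). Let \(d_\sigma\) be the product of these positive densities; note that \(1/d_\sigma=O(1)\). A \emph{copy} of \(\sigma\) is a tuple \((v_\alpha)\in\prod_\alpha V_{\sigma_\alpha}\) with \(v_\alpha v_\beta\in E(G_0)\) for all \(\alpha\beta\in E(F_\sigma)\). Give each copy the weight
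\[
 \frac{(kc)^2x_\sigma}{d_\sigma c^{|\sigma|}}.
\]
By Lemma~\ref{lem:counting}, the total weight is at most \((\theta^*_{p,\ell}(D)+O(\eps))n^2\).

The \emph{load} of a pair of distinct vertices is the total weight of the copies containing it, counted with multiplicity. To estimate it, fix \(\sigma\) and two positions \(\alpha,\beta\), with letters \(i,j\). For \(u\in V_i\) and \(v\in V_j\), let \(f(u,v)\) be the probability that a uniform tuple with \(v_\alpha=u\) and \(v_\beta=v\) is a copy. Put
\[
 f_0(u,v):=\begin{cases}
 d_\sigma&\text{if }d_{ij}=0,\\
 \mathbf 1_{\{uv\in E(G_0)\}}\,d_\sigma/d_{ij}&\text{if }d_{ij}>0.
 \end{cases}
\]
Apply Lemma~\ref{lem:counting} to \(F_\sigma\), and to two copies of \(F_\sigma\) glued at \(\alpha\) and \(\beta\). Up to \(O(\eps)\), the averages of \(f^2\), \(ff_0\) and \(f_0^2\) all equal \(d_\sigma^2\) in the first case and \(d_\sigma^2/d_{ij}\) in the second. So \(|f-f_0|\) has average \(O(\sqrt\eps)\).

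If \(f\) is replaced by \(f_0\) throughout, the load of a pair in \(V_i\times V_j\) becomes \(k^2\sum_\sigma N_{ij}(\sigma)x_\sigma\) when \(d_{ij}=0\). When \(d_{ij}>0\), it becomes this quantity divided by \(d_{ij}\) on edges, and zero on nonedges. By \eqref{eq:primal}, these ideal loads are at least \(p\) on edges of \(G_0\) and at most \(q\) on nonedges. The absolute differences between the true and ideal loads sum to \(O(\sqrt\eps)n^2\).

Discard the copies with a repeated vertex, whose total weight is \(o(n^2)\). Then decrease the weights of copies through overloaded nonedges until every nonedge has load at most \(q\). This removes weight \(O(\sqrt\eps)n^2\). Writing \(\lambda(e)\) for the remaining load of an edge \(e\), we have
\begin{equation}\label{eq:shortfall}
 \sum_{e\in E(G_0)}\max\{p-\lambda(e),0\}\le\bigl(O(\sqrt\eps)+o(1)\bigr)n^2.
\end{equation}

Create \(p\) \emph{slots} for each edge of \(G_0\) and \(q\) slots for each nonedge. Each copy selects a random set of slots as follows. For every nonedge that it contains, it selects a uniform slot of that nonedge. For every edge \(e\) that it contains, it selects a uniform slot of \(e\) with probability \(\min\{1,p/\lambda(e)\}\), and no slot otherwise. Divide the weight of the copy among the outcomes according to their probabilities, and discard empty outcomes.

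This defines a weighted family of sets of at most \(\binom{4\ell}2\) slots, in which every slot carries weight at most one. Two slots in a common member belong to different pairs, which span at least three vertices. The members containing both therefore have total weight \(O(k^2/c)=O(M^3/n)\). Apply Lemma~\ref{lem:nibble}, with \(\omega\) counting the slots that belong to edges. The resulting matching gives at most \((\theta^*_{p,\ell}(D)+O(\eps)+o(1))n^2\) vertex sets, and every nonedge of \(G_0\) lies in at most \(q\) of them. By \eqref{eq:shortfall}, at most \((O(\sqrt\eps)+o(1))n^2\) slots of edges are unused.

For each unused slot of an edge, add that edge as a two-element set. Also add \(p\) copies of every edge of \(E(G)\setminus E(G_0)\). None of the added sets contains a nonedge of \(G\), so we obtain a \(p\)-cover of \(G\). Its size is at most
\[
 \bigl(\theta^*_{p,\ell}(D)+pd+O(\sqrt\eps)+o(1)\bigr)n^2
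 \le\bigl(\theta^*_{p,\ell}(D)+\eta\bigr)n^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We include the lower bound for completeness. It is a double count in the manner of Chung and West~\cite{CW} and Eaton~\cite{Eaton}.

\begin{lemma}\label{lem:lower}
For \(n\ge2\), we have \(\theta_p(B_{n,p})\ge n^2/\tau\).
\end{lemma}

\begin{proof}
Let the parts have sizes \(n_1\) and \(n_2\), where \(|n_2-2pn/\tau|\le1/2\). Suppose a member of a \(p\)-cover meets them in \(i\) and \(j\) vertices. A product of two consecutive integers is nonnegative, so
\[
 p-2ij+j(j-1)+\frac pq\,i(i-1)=(j-i)(j-i-1)+\frac{(i-p)(i-p+1)}q\ge0.
\]
Summed over the cover, \(ij\) contributes at least \(pn_1n_2\), while \(i(i-1)\) and \(j(j-1)\) contribute at most \(qn_1(n_1-1)\) and \(qn_2(n_2-1)\). Hence
\begin{align*}
 \theta_p(B_{n,p})&\ge2n_1n_2-n_1(n_1-1)-\frac qp\,n_2(n_2-1)\\
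 &=\frac{n^2}\tau-\frac\tau p\Bigl(n_2-\frac{2pn}\tau\Bigr)^2+n_1+\frac qp\,n_2
 \ge\frac{n^2}\tau-1+\frac n2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(\ell\ge4p\) and \(\eta>0\), and let \(G\) have sufficiently large order \(n\). Take \(G_0\), its parts \(V_1,\dots,V_k\) and \(D\) from Theorem~\ref{thm:rounding}. Let \(\mathbf y\) be an optimal solution of \eqref{eq:dual}. Then
\begin{equation}\label{eq:final}
 \frac{\theta_p(G)}{n^2}
 \le\frac12\Phi(\mathbf y)-\frac p{2k^2}\sum_{i,j}(1-d_{ij})y^+_{ij}+\eta.
\end{equation}
By Theorem~\ref{thm:mantel}, the right side is at most \(1/\tau+1/(2\ell)+\eta\). Since \(\ell\) and \(\eta\) are arbitrary, this and Lemma~\ref{lem:lower} give the asymptotic formula.

For the stability statement, fix \(\eps>0\) and put \(\eps_1=\eps/10\). Let \(\delta_0,\ell_0\) be given by Theorem~\ref{thm:stability} for \(\eps_1\). Choose \(\ell\ge\max\{\ell_0,4p\}\) and \(\delta,\eta>0\) with
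\[
 2(\delta+\eta)+1/\ell\le\min\{\delta_0,\eps_1\}.
\]
If \(\theta_p(G)\ge(1/\tau-\delta)n^2\), then \eqref{eq:final} and Theorem~\ref{thm:mantel} give
\begin{equation}\label{eq:near}
 \Phi(\mathbf y)\ge\frac2\tau-\delta_0,\qquad
 p\sum_{i,j}(1-d_{ij})y^+_{ij}\le\eps_1k^2.
\end{equation}
Take \([k]=A\dcup B\) from Theorem~\ref{thm:stability}, and set aside its at most \(\eps_1k^2\) exceptional pairs. Every remaining noncrossing pair has \(y_{ij}<0\), and hence \(d_{ij}=0\). Every remaining crossing pair has \(y_{ij}\ge1/p\), so by \eqref{eq:near} the numbers \(1-d_{ij}\) on these pairs sum to at most \(\eps_1k^2\).

Let \(X:=\bigcup_{i\in A}V_i\). Accounting also for the vertices and edges outside \(G_0\), we see that \(G\) differs in at most \((2\eps_1+2\eta)n^2\) pairs from the complete bipartite graph with parts \(X\) and \(V(G)\setminus X\). Moving at most \((\eps_1+\eta)n+1\) vertices gives the part sizes of \(B_{n,p}\). The total number of changes is at most \((3\eps_1+3\eta)n^2+n\le\eps n^2\).
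\end{proof}

\section*{Declaration on the Use of AI}
An AI system produced this manuscript, including its proofs. It has not been checked by a human referee.

\end{document}
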